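\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\sph}{\mathbb S}
\newcommand{\RP}{\mathbb{R}\mathrm P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\ee}{\mathrm e}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\bl}{\bar\lambda}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
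\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[The full reciprocal sum on the projective plane]
{The full reciprocal-sum inequality for Laplace eigenvalues\\
on the real projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The first nonzero Laplace eigenvalue of the round real projective plane has
multiplicity five. Li and Yau showed that the round metric maximizes this
eigenvalue at fixed area, and Wang and Zeng recently extended their theorem
to the harmonic mean of the first three eigenvalues. We prove that every
smooth metric $g$ on $\RP^2$ satisfies
\[
  \sum_{j=1}^{5}\frac1{\lambda_j(g)}\ge\frac{5\Area(g)}{12\pi},
\]
with equality only in constant curvature. This is the projective counterpart
of Hersch's inequality on the sphere. It settles Eddaoudi's full-cluster
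conjecture for the Veronese surface.

The proof writes the Green form as an average of one-dimensional logarithmic
energies over pencils of projective lines. This decomposition is covariant
under projective transformations, which replace M\"obius transformations in
the centering argument. We also show that the harmonic mean cannot be
replaced by the geometric mean.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(M,g)$ be a closed connected Riemannian surface. We list the eigenvalues
of $-\Delta_g$ with multiplicity,
\[
  0=\lambda_0(g)<\lambda_1(g)\le\lambda_2(g)\le\cdots,
\]
and write $\bl_j(g)=\lambda_j(g)\Area(g)$. In 1970 Hersch \cite{Hersch1970}
proved that every metric on $\sph^2$ satisfies
\begin{equation}\label{eq:hersch}
  \frac1{\bl_1(g)}+\frac1{\bl_2(g)}+\frac1{\bl_3(g)}\ge\frac3{8\pi}.
\end{equation}
Equality holds for the round metric, and the number of terms is the dimension
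of its first eigenspace. The search for analogues of \eqref{eq:hersch} on
other manifolds goes back to Berger \cite{Berger1973}. On the real projective
plane, Li and Yau \cite{LiYau1982} obtained the sharp bound $\bl_1\le12\pi$
from the Veronese embedding $\RP^2\to\sph^4$. The sharp bounds
$\bl_j\le4\pi(2j+1)$ for the individual higher eigenvalues are due to
Nadirashvili and Penskoi \cite{NadirashviliPenskoi2018} for $j=2$ and to
Karpukhin \cite{Karpukhin2021} in general.

Suppose, more generally, that $(M,g_0)$ has a full isometric minimal immersion
into $\sph^m$ by first eigenfunctions. Then $g_0$ maximizes $\bl_1$ in its
conformal class \cite{LiYau1982,ElSoufiIlias1986}. A conjecture of Eddaoudi
\cite{Eddaoudi}, formulated in terms of conformal volume, predicts the
full-cluster inequality
\begin{equation}\label{eq:cluster}
  \sum_{j=1}^{m+1}\frac1{\bl_j(g)}\ge\frac{m+1}{\bl_1(g_0)},
  \qquad g\in[g_0];
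\end{equation}
see \cite[Section 1.2]{WangZengII}. Its Euclidean Neumann counterpart, the
Ashbaugh--Benguria conjecture, was proved by He, Li and Tang
\cite{HeLiTang2026} through a trace estimate on a whole eigenspace of trial
functions. Wang and Zeng developed such matrix estimates on closed manifolds
\cite{WangZengI,WangZengII}. In \cite{WangZengII} they proved that the version
of \eqref{eq:cluster} with three terms always holds. They also proved
\eqref{eq:cluster} for the Clifford torus and disproved it for a minimal Klein
bottle. The validity of \eqref{eq:cluster} therefore depends on the surface.

The purpose of this paper is to decide the case of the Veronese surface, where
$m=4$. Since $\RP^2$ has only one conformal class up to diffeomorphism, this
is a question about all metrics. To our knowledge, the strongest earlier
result is the three-term estimate
\begin{equation}\label{eq:three}
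  \frac1{\bl_1(g)}+\frac1{\bl_2(g)}+\frac1{\bl_3(g)}\ge\frac3{12\pi},
\end{equation}
which is a special case of \cite[Theorem 1.1]{WangZengII}.

The proof for the Clifford torus bounds the energy matrix of each M\"obius
image of the immersion by that of the immersion itself. This comparison is
false for the Veronese surface. Each of its five coordinates has energy
$12\pi/5$, whereas its M\"obius images can degenerate to a great two-sphere,
whose three coordinates have energy $8\pi/3$. We work instead with the inverse
of the Laplacian and center by projective transformations. These maps are not
conformal, but they act on the Green function in a simple way because they
preserve lines.

\subsection{Main results}

Our main theorem gives \eqref{eq:cluster} on the projective plane, together
with its equality case.

\begin{theorem}[Full sum on the projective plane]\label{thm:main}
Every smooth Riemannian metric $g$ on $\RP^2$ satisfies
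\begin{equation}\label{eq:main}
  \sum_{j=1}^{5}\frac1{\bl_j(g)}\ge\frac5{12\pi}.
\end{equation}
Equality holds precisely when $g$ has constant curvature.
\end{theorem}

The averages of a nonincreasing sequence are nonincreasing. Together with the
power-mean inequality, this gives the following statement, which contains
\eqref{eq:three} and the theorem of Li and Yau.

\begin{corollary}[Partial sums and powers]\label{cor:main}
Let $1\le n\le5$ and $\alpha\ge1$. Every smooth metric $g$ on $\RP^2$ satisfies
\[
  \sum_{j=1}^{n}\bl_j(g)^{-\alpha}\ge n\,(12\pi)^{-\alpha},
\]
with equality only in constant curvature.
\end{corollary}

For $n=5$ there is little room to lower the exponent.

\begin{proposition}[Failure for stronger means]\label{prop:obstruction}
For every $0<\alpha<6/7$ there are metrics $g$ on $\RP^2$, arbitrarily close
to the round one in $C^\infty$, such that
\[
  \sum_{j=1}^{5}\bl_j(g)^{-\alpha}<5\,(12\pi)^{-\alpha}
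  \qquad\text{and}\qquad
  \prod_{j=1}^{5}\bl_j(g)>(12\pi)^5 .
\]
\end{proposition}

\subsection{Structure of the proof}

Normalize the area to $2\pi$, so that \eqref{eq:main} becomes
$\sum_{j\le5}1/\lambda_j\ge5/6$. The left side dominates the trace of the
Green form $\cG$ on any five-dimensional space $V$ of mean-zero functions.
After a projective change of variables, $\cG$ is an average of logarithmic
energies on the pencils of lines through points $e\in\RP^2$. The vertex $e$ is
distributed according to a projective image $\tau$ of the uniform measure.

We take for $V$ the trace-free quadratic forms divided by one positive
quadratic form, and choose the change of variables so that these functions
have mean zero. An estimate on each pencil gives
\[
  \tr_V\cG\ge\frac56+\frac{25}{16}
  \left(\frac8{15}-\int a\dd\tau+\frac{25}{68}\int|c|^2\dd\tau\right).
\]
Here $a(e)$ and $c(e)$ describe the trace and the trace-free part of a
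$2\times2$ mass matrix attached to the pencil at $e$. The two integrals are
controlled by the same three fourth-order moments $Z_1,Z_2,Z_3$ of the
weighted area measure. The first satisfies
\[
  \int a\dd\tau\le\frac8{15}-\frac N{28}+\sum_{k=1}^3R_kZ_k,
\]
where $N\ge0$ measures the anisotropy of $\tau$ and the coefficients $R_k$
depend only on $\tau$. The second dominates a positive definite quadratic form
in the $Z_k$. Moment inequalities for $\tau$ show that completing the square
costs less than $N/28$ unless $N=0$.

Section~\ref{sec:geometry} establishes the pencil decomposition. The trial
space and the estimate on one pencil are the subject of
Section~\ref{sec:tools}, and the moments of $\tau$ are studied in
Section~\ref{sec:moments}. Sections~\ref{sec:comparison} and \ref{sec:closure}
contain the two comparisons and the elementary inequality that combines them.
We prove Theorem~\ref{thm:main} in Section~\ref{sec:proof} and
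Proposition~\ref{prop:obstruction} in Section~\ref{sec:obstruction}.

\section{Projective geometry and the Green form}\label{sec:geometry}

\subsection{Normalization}

Points of $\RP^2$ are represented by unit vectors of $\R^3$, up to sign. Let
$g_0$ be the metric of curvature one, $\Delta_0$ its Laplacian, and
$\sigma=\mathrm dv_{g_0}/(2\pi)$ the uniform probability measure. The
eigenvalues of $-\Delta_0$ are $l(l+1)$ with $l$ even. The first nonzero one
is $6$, and its eigenfunctions are the trace-free quadratic forms.

By uniformization and scaling, we may assume that
\[
  g=\rho g_0,\qquad 0<\rho\in C^\infty(\RP^2),\qquad \int\rho\dd\sigma=1.
\]
Put $\mu_0=\rho\sigma$ and $\lambda_j=\lambda_j(g)$. Let $(u_j)_{j\ge0}$ be an
orthonormal basis of $L^2(\mu_0)$ with $-\Delta_0u_j=\lambda_j\rho u_j$.

For a smooth real function $f$ with $\int f\dd\mu_0=0$, define the Green form
\[
  \cG(f)=-\iint\log|x\times x'|\,f(x)f(x')\dd\mu_0(x)\dd\mu_0(x').
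\]
If $r$ is the round distance from $x'$, then $|x\times x'|=\sin r$, and
$\Delta_0\log\sin r=2\pi\delta_{x'}-1$ on $\RP^2$. Hence the potential
$v(x)=-\int\log|x\times x'|\,f(x')\dd\mu_0(x')$ solves $-\Delta_0v=\rho f$.
Expanding in eigenfunctions, we obtain
\begin{equation}\label{eq:green-spectral}
  \cG(f)=\sum_{j\ge1}\frac{\ip{f}{u_j}_{L^2(\mu_0)}^2}{\lambda_j}.
\end{equation}

\subsection{Pencils of lines}

Complete a unit vector $e$ to an orthonormal basis $(e',e'',e)$ of $\R^3$, and
set
\[
  \ell_e(y)=\ip{e'}{y}+\ii\ip{e''}{y},\qquad
  z_e(y)=\frac{\ell_e(y)^2}{|\ell_e(y)|^2}\quad(y\ne\pm e).
\]
The level sets of $z_e$ are the projective lines through $e$. We have
$|\ell_e(y)|^2=1-\ip ey^2$, and $\ell_e^2$ is a complex trace-free quadratic
form. Another choice of $(e',e'')$ changes $\ell_e$ by a unimodular factor and
possibly by conjugation. None of the quantities that we integrate over $e$
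depends on this choice.

For a symmetric positive definite $3\times3$ matrix $B$, let
\[
  \Phi_B(x)=\frac{Bx}{|Bx|},\qquad \tau_B=(\Phi_B)_*\sigma .
\]
We call $\tau_B$ the \emph{vertex distribution}. The next identity is a
projective version of the familiar representation of the planar logarithmic
kernel by its one-dimensional projections.

\begin{proposition}[Pencil decomposition]\label{prop:pencil}
Let $f$ be as above, and let $m=(\Phi_B)_*(f\mu_0)$. Then
\begin{equation}\label{eq:pencil}
  \cG(f)=\int\sum_{n=1}^\infty\frac1n
  \left|\int z_e^n\dd m\right|^2\dd\tau_B(e).
\end{equation}
\end{proposition}

\begin{proof}
For $v\ne0$ one has $\int\log|\ip wv|\dd\sigma(w)=\log|v|-1$. Therefore
\[
  \log|x\times x'|=1+\int\log|\det(w,x,x')|\dd\sigma(w).
\]
Put $e=\Phi_B(w)$, $y=\Phi_B(x)$ and $y'=\Phi_B(x')$. Then
\[
  \frac{\det B\,|\det(w,x,x')|}{|Bw|\,|Bx|\,|Bx'|}
  =|\det(e,y,y')|
  =\tfrac12|\ell_e(y)|\,|\ell_e(y')|\,
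  \bigl|1-z_e(y)\overline{z_e(y')}\bigr|.
\]
The logarithms of all these factors are integrable in $(w,x,x')$. Since
$f\mu_0$ has total mass zero, a term that depends on at most one of $x,x'$
contributes nothing to $\cG(f)$. Thus
\[
  \cG(f)=-\iiint\log\bigl|1-z_e(y)\overline{z_e(y')}\bigr|
  \dd m(y)\dd m(y')\dd\tau_B(e).
\]
For $|\zeta|=1$ and $0<t<1$ we have
$-\log|1-t\zeta|=\sum_{n\ge1}t^n\re(\zeta^n)/n$ and
$\frac12|1-\zeta|\le|1-t\zeta|\le2$. Integrate this expansion with
$\zeta=z_e(y)\overline{z_e(y')}$ and let $t\uparrow1$. Dominated convergence
for the kernel and monotone convergence for the series give \eqref{eq:pencil}.
\end{proof}

\section{Variational, centering, and pencil tools}\label{sec:tools}

\subsection{The trace principle}

We use Ky Fan's principle \cite{Fan1949} for the inverse Laplacian. It is the
dual form of Hersch's characterization of reciprocal sums \cite{Hersch1961}.

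\begin{lemma}[Trace principle]\label{lem:trace}
Let $V$ be a five-dimensional space of smooth real functions with
$\mu_0$-mean zero, and let $f_1,\dots,f_5$ be an $L^2(\mu_0)$-orthonormal
basis of $V$. Then
\[
  \tr_V\cG:=\sum_{i=1}^5\cG(f_i)\le\sum_{j=1}^5\frac1{\lambda_j}.
\]
If equality holds, then $V$ contains an eigenfunction of $g$.
\end{lemma}

\begin{proof}
By \eqref{eq:green-spectral}, $\tr_V\cG=\sum_{j\ge1}w_j/\lambda_j$, where
$w_j$ is the squared norm of the projection of $u_j$ onto $V$. Since
$0\le w_j\le1$ and $\sum_jw_j=5$, the inequality follows. Equality requires
$w_j=1$ whenever $\lambda_j<\lambda_5$, and $w_j=0$ whenever
$\lambda_j>\lambda_5$. Then either $u_1\in V$, or $\lambda_1=\lambda_5$ and
$V$ lies in the first eigenspace.
\end{proof}

\subsection{A projective center and the trial space}

Define the weight
\begin{equation}\label{eq:Q}
  Q_B(y)=\frac43-\int\ip ey^2\dd\tau_B(e),
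  \qquad\text{so that}\quad \frac13\le Q_B\le\frac43 .
\end{equation}
The following lemma adapts the projective centering argument of Bourguignon,
Li and Yau \cite{BLY1994} to a weight that depends on the transformation.

\begin{lemma}[Weighted projective center]\label{lem:center}
There is a positive definite $B$ with the following property. If
$\mu=(\Phi_B)_*\mu_0$, then $\nu=Q_B^{-1}\mu$ is a probability measure and
\begin{equation}\label{eq:isotropy}
  \int y\otimes y\dd\nu(y)=\tfrac13I .
\end{equation}
\end{lemma}

\begin{proof}
Let $\cB$ be the compact convex set of positive semidefinite matrices of trace
one. Its relative boundary consists of the singular ones. For every
$B\in\cB$, the map $\Phi_B$ is defined $\sigma$-almost everywhere. Hence
$\tau_B$, $Q_B$ and $\nu_B=Q_B^{-1}(\Phi_B)_*\mu_0$ are defined. By dominated
convergence,
\[
  \Psi(B)=\frac1{\nu_B(\RP^2)}\int y\otimes y\dd\nu_B
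\]
is a continuous map from $\cB$ to itself.

The measure $\nu_B$ is carried by the range of $B$, so
$\ker B\subset\ker\Psi(B)$. For $B\in\partial\cB$, the segment from $B$ to
$\Psi(B)$ therefore stays in $\partial\cB$. Thus $\Psi$ restricts to a
self-map of $\partial\cB$ of degree one. It follows that $\Psi(B)=I/3$ for
some $B$, which must be an interior point. For this $B$,
\[
  1=\int Q_B\dd\nu_B=\left(\tfrac43-\tfrac13\right)\nu_B(\RP^2).\qedhere
\]
\end{proof}

From now on $B$ is fixed as in Lemma~\ref{lem:center}, and we write
$\tau=\tau_B$ and $Q=Q_B$. We identify $L^2(\mu)$ with $L^2(\mu_0)$ by
composition with $\Phi_B$. Our trial space is
\begin{equation}\label{eq:V}
  V=\left\{\frac{\ip{Ay}{y}}{Q(y)}:\ A=A^{\mathsf T},\ \tr A=0\right\}.
\end{equation}
It has dimension five, and its elements have $\mu$-mean zero by
\eqref{eq:isotropy}.

\subsection{An estimate on one pencil}

Set
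\begin{equation}\label{eq:ac}
  a(e)=\int\frac{|\ell_e|^4}{Q}\dd\nu,\qquad
  c(e)=\int\frac{\ell_e^4}{Q}\dd\nu .
\end{equation}
The $L^2(\mu)$ Gram matrix of the real and imaginary parts of $\ell_e^2/Q$ has
eigenvalues $(a\pm|c|)/2$. The next proposition shows that unequal eigenvalues
improve the lower bound for the trace.

\begin{proposition}[Pencil estimate]\label{prop:one-pencil}
The space \eqref{eq:V} satisfies
\begin{equation}\label{eq:trace-lower}
  \tr_V\cG\ge\frac56+\frac{25}{16}
  \left(\frac8{15}-\int a\dd\tau+\frac{25}{68}\int|c|^2\dd\tau\right).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Pi$ be the orthogonal projection of $L^2(\mu;\C)$ onto $V\otimes\C$.
By Proposition~\ref{prop:pencil},
\[
  \tr_V\cG=\int\Theta(e)\dd\tau(e),\qquad
  \Theta(e)=\sum_{n\ge1}\frac1n\norm{\Pi z_e^n}^2 .
\]
Fix $e$ and omit it from the notation. For $\kappa\in\C$ with $|\kappa|<1$,
put
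\[
  F=\frac{\ell^2-\bar\kappa\,\bar\ell^{\,2}}{Q}\in V\otimes\C,\qquad
  \chi=\frac z{1-\kappa z^2}=\sum_{n\ge0}\kappa^nz^{2n+1},\qquad
  \eta=\frac{2\kappa}{1+|\kappa|^2}.
\]
Then $\chi\overline F=|\ell|^2/Q$. By \eqref{eq:isotropy},
$\int\chi\overline F\dd\mu=\int|\ell|^2\dd\nu=2/3$. Moreover,
\[
  \norm F^2=(1+|\kappa|^2)\bigl(a-\re(\eta c)\bigr),\qquad
  \norm{\Pi\chi}^2\le\Theta\sum_{n\ge0}(2n+1)|\kappa|^{2n}
  =\Theta\,\frac{1+|\kappa|^2}{(1-|\kappa|^2)^2},
\]
where the second estimate is the Cauchy--Schwarz inequality. Since
$2/3\le\norm{\Pi\chi}\,\norm F$, we obtain
\[
  \tfrac65\Theta\cdot\tfrac{15}8\bigl(a-\re(\eta c)\bigr)\ge1-|\eta|^2 .
\]
The sum of the two nonnegative factors on the left is therefore at least
$2\sqrt{1-|\eta|^2}$. The parameter $\eta$ ranges over the open unit disk, and
optimizing in $\eta$ gives
\begin{equation}\label{eq:Theta}
  \tfrac65\Theta\ge\sqrt{4+X^2}-\tfrac{15}8a,\qquad X=\tfrac{15}8|c| .
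\end{equation}

The bounds in \eqref{eq:Q} imply $\frac34\le1/Q\le\frac{15}4-\frac94Q$. Using
$\int Q\dd\nu=1$ and \eqref{eq:isotropy}, we find
\[
  |c|\le a\le\int\frac{1-\ip ey^2}{Q}\dd\nu\le\frac32-\frac14=\frac54 .
\]
Thus $X\le75/32$, so $\sqrt{4+X^2}\le31/10$ and
\[
  \sqrt{4+X^2}=2+\frac{X^2}{2+\sqrt{4+X^2}}\ge2+\frac{10}{51}X^2
  =2+\frac{15}8\cdot\frac{25}{68}|c|^2 .
\]
Insert this in \eqref{eq:Theta} and integrate over $e$.
\end{proof}

\section{Moments of the vertex distribution}\label{sec:moments}

Choose orthonormal coordinates in which
$B^2=\operatorname{diag}(s_1,s_2,s_3)$ with $s_1\ge s_2\ge s_3>0$. The measure
$\tau$ is the law of $\gamma/|\gamma|$, where $\gamma$ is a centered Gaussian
vector with covariance $B^2$. This is the angular central Gaussian
distribution \cite{Tyler1987}. Polar coordinates give its density,
\begin{equation}\label{eq:density}
  \frac{\mathrm d\tau}{\mathrm d\sigma}(e)
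  =(s_1s_2s_3)^{-1/2}\Bigl(\sum_i e_i^2/s_i\Bigr)^{-3/2},
\end{equation}
where $e_1,e_2,e_3$ are the coordinates of $e$. Put
\[
  p_i=\int e_i^2\dd\tau,\qquad p_{ij}=\int e_i^2e_j^2\dd\tau .
\]
Then $\sum_ip_i=1$ and $\sum_jp_{ij}=p_i$.

Whenever an index $k\in\{1,2,3\}$ is given, $i<j$ will denote the two
remaining indices. Define
\begin{equation}\label{eq:omega}
  \delta_k=p_i-p_j,\qquad
  \omega_k=p_{ii}+p_{jj}-6p_{ij},\qquad
  \eps_k=\omega_k-\delta_k^2 .
\end{equation}
With $S=p_{12}+p_{13}+p_{23}$, we have
\begin{equation}\label{eq:omega-linear}
  \omega_k=1-p_k-S-7p_{ij},\qquad \sum_k\omega_k=2-10S .
\end{equation}

\begin{lemma}[Moment inequalities]\label{lem:moments}
For each $k$ the following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $p_{ik}\ge p_{jk}$ and $\delta_k\ge0$. Moreover, $\delta_k=0$ only if
$s_i=s_j$.
\item For fixed $s_i\ge s_j$, the ratio $p_j/p_i$ is a nonincreasing function
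of $s_k\in(0,\infty)$, and it is at most $\sqrt{s_j/s_i}$.
\item $(1-p_k)\,\omega_k\le\delta_k(p_{ii}-p_{jj})$.
\item $\omega_k\ge\delta_k^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t>0$ put
\[
  q_l(t)=\frac{ts_l}{1+ts_l},\qquad
  \mathrm dm=\prod_{l=1}^3(1+ts_l)^{-1/2}\,\frac{\mathrm dt}{2t}.
\]
Write $|\gamma|^{-2}=\frac12\int_0^\infty\ee^{-t|\gamma|^2/2}\dd t$ and
$|\gamma|^{-4}=\frac14\int_0^\infty t\,\ee^{-t|\gamma|^2/2}\dd t$, and evaluate
the Gaussian integrals. The result is
\[
  p_l=\int q_l\dd m,\qquad p_{ll}=\frac32\int q_l^2\dd m,\qquad
  p_{ll'}=\frac12\int q_lq_{l'}\dd m\quad(l\ne l').
\]
This proves (i). With $w=q_i-q_j\ge0$, it also gives
\begin{equation}\label{eq:w-formulas}
  \delta_k=\int w\dd m,\qquad \omega_k=\frac32\int w^2\dd m,\qquad
  p_{ii}-p_{jj}=\frac32\int w\,(q_i+q_j)\dd m .
\end{equation}

The other assertions are trivial if $s_i=s_j$. Otherwise write
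$s_i/s_j=\ee^{4b}$ with $b>0$, and define $r$ by
$\ee^{2(b+r)}=(1+ts_i)/(1+ts_j)$. The variable $r$ increases from $-b$ to $b$,
and $\mathrm dr=w\dd t/(2t)$. The function $\phi=(1+ts_k)^{-1/2}$ takes values
in $(0,1)$ and decreases in $r$. Substitution gives
\[
  q_i\dd m=\frac{\ee^{b-r}\phi\dd r}{2\sinh2b},\qquad
  q_j\dd m=\frac{\ee^{r-b}\phi\dd r}{2\sinh2b},\qquad
  w=\frac{\cosh2b-\cosh2r}{\sinh2b}.
\]

The ratio $p_j/p_i$ is the mean of the increasing function $\ee^{2(r-b)}$ with
respect to the weight $\ee^{-r}\phi$. Increasing $s_k$ multiplies this weight
by a decreasing function, so by Chebyshev's integral inequality the mean does
not increase. For $s_k=0$ we have $\phi=1$, and the mean is $\ee^{-2b}$. This
proves (ii).

Since $1-p_k=p_i+p_j$, formula \eqref{eq:w-formulas} shows that (iii) is
equivalent to
\begin{equation}\label{eq:means}
  \frac1{p_i}\int wq_i\dd m\le\frac1{p_j}\int wq_j\dd m .
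\end{equation}
The function $w$ is even in $r$, so we may fold both integrals onto $(0,b)$.
Up to a constant factor, the quotient of the folded densities of $q_j\dd m$
and $q_i\dd m$ is
\[
  \frac{\ee^{r}\phi(r)+\ee^{-r}\phi(-r)}{\ee^{-r}\phi(r)+\ee^{r}\phi(-r)}
  =\frac{u+v}{1+uv},\qquad u=\ee^{-2r},\quad v=\frac{\phi(r)}{\phi(-r)}.
\]
This expression is nondecreasing in each of $u,v\in(0,1]$, and both $u$ and $v$
decrease in $r$. As $w$ also decreases on $(0,b)$, Chebyshev's inequality
gives \eqref{eq:means}.

For (iv), let
\[
  W(r)=\frac{\cosh2b-\cosh(b-r)}{\sinh2b}.
\]
This function increases from $0$ to $\tanh b$, and $w\dd m=\phi\dd W$. The
addition formulas give
\[
  \frac Ww=\frac12\Bigl(1+\tanh\frac{b+r}2\,\coth(b-r)\Bigr),
\]
which increases from $1/2$ to $\infty$. Hence $\frac32w-2W$ changes sign once,
from positive to negative, at some point $r_0$. Its integral against
$\mathrm dW$ vanishes, because
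\[
  \frac32\int w\dd W
  =\frac{3\sinh b}{\sinh^22b}\int_{-b}^b(\sinh^2b-\sinh^2r)\cosh r\dd r
  =\tanh^2b .
\]
Since $(\frac32w-2W)(\phi-\phi(r_0))\ge0$, it follows that
\[
  \omega_k=\frac32\int w\phi\dd W\ge2\int W\phi\dd W
  \ge\Bigl(\int\phi\dd W\Bigr)^2=\delta_k^2 .
\]
The last inequality uses $\int_{-b}^r\phi\dd W\le W(r)$.
\end{proof}

\begin{corollary}[Bounds for the excesses]\label{cor:excess}
We have $p_1\ge p_2\ge p_3>0$ and
\begin{equation}\label{eq:excess}
  0\le\eps_3\le\frac{p_3\delta_3^2}{1-p_3},\qquad
  0\le\eps_k\le\frac47p_k\delta_k+\frac17\eps_3\quad(k=1,2).
\end{equation}
\end{corollary}

\begin{proof}
The ordering and the lower bounds are parts (i) and (iv) of
Lemma~\ref{lem:moments}. By part (i),
$p_{ii}-p_{jj}=\delta_k-(p_{ik}-p_{jk})\le\delta_k$. Part (iii) with $k=3$ then
gives the upper bound for $\eps_3$.

From \eqref{eq:omega-linear} and the identity
$\delta_j^2-\delta_i^2=\delta_k(1-3p_k)$ we obtain
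\[
  7(p_{ii}-p_{jj})=6\delta_k+\omega_j-\omega_i
  =(7-3p_k)\delta_k+\eps_j-\eps_i .
\]
Part (iii) can therefore be rewritten as
\[
  7(1-p_k)\,\eps_k\le4p_k\delta_k^2+\delta_k(\eps_j-\eps_i).
\]
For $k=1,2$ we have $j=3$. The claim follows from $\eps_i\ge0$ and
$\delta_k\le1-p_k$.
\end{proof}

\section{Coupled mass and anisotropy comparisons}\label{sec:comparison}

\subsection{The imbalance moments}

Define three spherical harmonics of degree four, and their weighted moments, by
\begin{equation}\label{eq:Z}
  h_k(y)=\frac4{35}-\frac17y_k^2-y_i^2y_j^2,\qquad
  Z_k=\int\frac{h_k}{Q}\dd\nu .
\end{equation}
Put also
\begin{equation}\label{eq:NR}
  d_l=p_l-\tfrac13,\qquad N=\sum_ld_l^2,\qquad D=d_1d_2d_3,\qquad
  R_k=\eps_k+\tfrac12p_k\delta_k^2 .
\end{equation}
Then $Q(y)=\sum_lQ_ly_l^2$ with $Q_l=1-d_l$. The $p_l$ are positive with sum
one, so $N\le2/3$. Since the $d_l$ have sum zero,
\begin{equation}\label{eq:d-identities}
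  \delta_k^2=2N-3d_k^2,\qquad d_k^3=\tfrac12Nd_k+D,\qquad
  |D|\le\frac{N^{3/2}}{3\sqrt6}\le\frac N9 .
\end{equation}

\subsection{The upper bound for the mean mass}

\begin{proposition}[Mass comparison]\label{prop:mass}
We have
\[
  \int a\dd\tau\le\frac8{15}-\frac N{28}+\sum_{k=1}^3R_kZ_k .
\]
\end{proposition}

\begin{proof}
By Fubini's theorem, $\int a\dd\tau=\int(H/Q)\dd\nu$, where
$H(y)=\int(1-\ip ey^2)^2\dd\tau(e)$. The measure $\tau$ is invariant under
changes of sign of the coordinates. Hence, for $|y|=1$,
\begin{align*}
  H(y)&=\sum_l(1-2p_l+p_{ll})\,y_l^2-\sum_k\omega_k\,y_i^2y_j^2\\
  &=\frac8{15}-\frac87\sum_ld_ly_l^2+\sum_k\omega_kh_k(y).
\end{align*}
The second equality amounts to
$1-2p_l+p_{ll}=\frac8{15}-\frac87d_l+\frac4{35}\sum_k\omega_k-\frac17\omega_l$,
which follows from \eqref{eq:omega-linear}.

Let $H^*=H-\sum_kR_kh_k$. We shall find a quadratic form
$L(y)=\sum_lL_ly_l^2$ such that
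\begin{equation}\label{eq:majorant}
  H^*\le QL\quad\text{on }\sph^2,\qquad
  \frac13\sum_lL_l\le\frac8{15}-\frac N{28}.
\end{equation}
This suffices, since \eqref{eq:isotropy} then gives
$\int(H^*/Q)\dd\nu\le\int L\dd\nu=\frac13\sum_lL_l$.

Put $\omega_k^*=\omega_k-R_k=(1-\frac12p_k)\delta_k^2$. By
\eqref{eq:d-identities},
\[
  \omega_k^*=\tfrac53N+\tfrac32D-\tfrac14Nd_k-\tfrac52d_k^2,\qquad
  \sum_k\omega_k^*=\tfrac52N+\tfrac92D .
\]
Thus $H^*=\sum_lH_l^*y_l^2-\sum_k\omega_k^*y_i^2y_j^2$, where
\[
  H_l^*=\frac8{15}-\frac87d_l+\frac4{35}\sum_k\omega_k^*-\frac17\omega_l^*
  =Q_l\Bigl(\frac{11}{14}-\frac N{28}-\frac5{14}d_l\Bigr)-\Lambda
\]
and
\[
  \Lambda=\frac{53}{210}-\frac N{12}-\frac{3D}{10}\le\frac{53}{210}.
\]
Take $L_l=H_l^*/Q_l$. On the unit sphere,
$QL=\sum_lQ_lL_ly_l^2-\sum_k(Q_i-Q_j)(L_i-L_j)y_i^2y_j^2$. Consequently
\[
  QL-H^*=\sum_k\delta_k^2
  \Bigl(\frac9{14}-\frac{p_k}2-\frac{\Lambda}{Q_iQ_j}\Bigr)y_i^2y_j^2 .
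\]
Here $Q_iQ_j=(\frac43-p_i)(\frac43-p_j)\ge\frac49(1+3p_k)$. The concave
function $\frac49(1+3p)(\frac9{14}-\frac p2)$ equals $\frac27$ at $p=0$ and
$\frac{16}{63}$ at $p=1$. Both values exceed $\frac{53}{210}$, so each bracket
is nonnegative. This proves the first part of \eqref{eq:majorant}.

Next,
\[
  \frac13\sum_lL_l=\frac{11}{14}-\frac N{28}-\frac\Lambda3\sum_l\frac1{Q_l},
  \qquad
  \sum_l\frac1{Q_l}=\frac{3-N/2}{1-N/2-D},
\]
and the last denominator is $Q_1Q_2Q_3>0$. As
$\frac{11}{14}-\frac{53}{210}=\frac8{15}$, the second part of
\eqref{eq:majorant} is equivalent to the nonnegativity of
\[
  \Lambda\Bigl(3-\frac N2\Bigr)-\frac{53}{70}\Bigl(1-\frac N2-D\Bigr)
  =\frac N{420}+\frac{N^2}{24}-\Bigl(\frac17-\frac{3N}{20}\Bigr)D .
\]
The last bracket lies in $(0,\frac17]$. By the arithmetic--geometric mean
inequality and \eqref{eq:d-identities},
\[
  \frac N{420}+\frac{N^2}{24}\ge\frac{N^{3/2}}{\sqrt{2520}}
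  \ge\frac{N^{3/2}}{\sqrt{2646}}\ge\frac{|D|}7 .\qedhere
\]
\end{proof}

\subsection{The lower bound for the anisotropy}

\begin{proposition}[Anisotropy comparison]\label{prop:anisotropy}
We have
\[
  \int|c|^2\dd\tau\ge\frac{49\,p_2}{4\,p_1}\,(Z_1^2+Z_2^2)
  +\frac{p_2+14p_3}{128\,p_1}\,(Z_1+Z_2+8Z_3)^2 .
\]
\end{proposition}

\begin{proof}
Let $\tau'$ be the distribution \eqref{eq:density} with parameters
$(s_2,s_2,s_3)$. It is invariant under rotations about the third axis. By
\eqref{eq:density} and Lemma~\ref{lem:moments}(ii) with $k=3$,
\begin{equation}\label{eq:domination}
  \tau\ge\sqrt{s_2/s_1}\;\tau'\ge\frac{p_2}{p_1}\,\tau' .
\end{equation}

Write $\xi=e_3^2$ and $e=(\sqrt{1-\xi}\cos\psi,\sqrt{1-\xi}\sin\psi,e_3)$. Use
the frame
\[
  e'=(-e_3\cos\psi,-e_3\sin\psi,\sqrt{1-\xi}),\qquad e''=(-\sin\psi,\cos\psi,0).
\]
With $\zeta=y_1+\ii y_2$ and $\beta_\pm=(1\pm e_3)/2$, we then have
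\[
  \ell_e(y)=\sqrt{1-\xi}\,y_3+\beta_-\zeta\,\ee^{-\ii\psi}
  -\beta_+\bar\zeta\,\ee^{\ii\psi}.
\]
Expand the fourth power. The Fourier coefficients of $c$ in the variable
$\psi$, at the frequencies $0,-2,2,-4,4$, are
\[
  (1-\xi)^2C_0,\quad (1-\xi)\beta_-^2C_2,\quad (1-\xi)\beta_+^2\overline{C_2},
  \quad \beta_-^4C_4,\quad \beta_+^4\overline{C_4},
\]
where
\[
  C_0=\int\frac{35y_3^4-30y_3^2+3}{8Q}\dd\nu,\quad
  C_2=\int\frac{\zeta^2(7y_3^2-1)}{Q}\dd\nu,\quad
  C_4=\int\frac{\zeta^4}{Q}\dd\nu .
\]
Comparing with \eqref{eq:Z} and using $|y|=1$, we find
\[
  C_0=\tfrac{35}8(Z_1+Z_2),\qquad \re C_2=7(Z_1-Z_2),\qquad
  \re C_4=Z_1+Z_2+8Z_3 .
\]
Bessel's inequality in $\psi$ now gives
\begin{equation}\label{eq:bessel}
  \int|c|^2\dd\tau'\ge\frac{1225}{64}I_0(Z_1+Z_2)^2+\frac{49}8I_2(Z_1-Z_2)^2
  +\frac{I_4}{128}(Z_1+Z_2+8Z_3)^2,
\end{equation}
where $I_0,I_2,I_4$ are the respective $\tau'$-means of
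\[
  (1-\xi)^4,\qquad (1-\xi)^2(1+6\xi+\xi^2),\qquad 1+28\xi+70\xi^2 .
\]

The density $\mathrm d\tau'/\mathrm d\sigma$ is a nonincreasing function of
$\xi$. Therefore
\[
  I_0\ge\int(1-\xi)^4\dd\sigma=\frac{128}{315}>\frac8{25}.
\]
The function $(1-\xi)^2(1+6\xi+\xi^2)-1=\xi(4-10\xi+4\xi^2+\xi^3)$ changes sign
once on $(0,1)$, from positive to negative, and its $\sigma$-mean is $1/63>0$.
The same monotonicity thus gives $I_2\ge1$.

Finally, put $\vartheta=p_3/p_2\le1$ and $p'=\int\xi\dd\tau'$.
Lemma~\ref{lem:moments}(ii) with $k=1$ gives $2p'/(1-p')\ge\vartheta$, that is,
$p'\ge\vartheta/(2+\vartheta)$. By Jensen's inequality,
\[
  I_4\ge1+28p'+70p'^2
  \ge1+14\vartheta\,\frac{4+7\vartheta}{(2+\vartheta)^2}\ge1+14\vartheta .
\]
Insert the three bounds in \eqref{eq:bessel} and apply \eqref{eq:domination}.
\end{proof}

\section{A finite-dimensional closure lemma}\label{sec:closure}

It remains to compare the coefficients $R_k$ with $N$. The only information
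about $\tau$ that we use here is Corollary~\ref{cor:excess}.

\begin{lemma}[Closure]\label{lem:closure}
We have
\[
  \cE:=\frac{p_1}{p_2}\sum_{k=1}^2\Bigl(R_k-\frac{R_3}8\Bigr)^2
  +\frac{49\,p_1R_3^2}{2(p_2+14p_3)}\le\frac{77}{120}N .
\]
\end{lemma}

\begin{proof}
If $N=0$, then all $\delta_k$ and $R_k$ vanish by \eqref{eq:excess}. Assume
$N>0$. For $k=1,2$ let $U_k=p_k\delta_k(\frac47+\frac12\delta_k)$. Since
$p_3\le1/3$, we have $\eps_3\le\frac32p_3\delta_3^2$. Hence \eqref{eq:excess}
gives
\[
  -\frac{R_3}8\le R_k-\frac{R_3}8
  \le U_k+\frac{\eps_3}{56}-\frac{p_3\delta_3^2}{16}\le U_k ,
\]
so that $(R_k-R_3/8)^2\le U_k^2+R_3^2/64$. Using $p_2\ge p_3$ and
$\frac1{32}+\frac{49}{30}<\frac53$, we get
\begin{equation}\label{eq:three-terms}
  \cE\le\frac{p_1}{p_2}U_1^2+\frac{p_1}{p_2}U_2^2+\frac{5p_1}{3p_3}R_3^2 .
\end{equation}

Put $\theta=\delta_1+\delta_2=1-3p_3\in(0,1)$ and $v=\delta_3/\theta\in[0,1]$.
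Then
\[
  \delta_1=\theta\,\frac{1-v}2,\quad \delta_2=\theta\,\frac{1+v}2,\quad
  6N=\theta^2(1+3v^2),\quad
  p_1=\frac{1-\theta}3+\delta_2\le\frac{1+v}2 .
\]
We estimate the three terms of \eqref{eq:three-terms} in turn.

For the first, note that $p_1\delta_1\le p_2\delta_2$ and $p_1\le1-\delta_1$.
The arithmetic--geometric mean inequality gives
$(1-\delta_1)(\frac47+\frac12\delta_1)^2\le(\frac57)^3<\frac{11}{30}$. Therefore
\[
  \frac{p_1}{p_2}U_1^2\le\frac{11}{30}\,p_1\delta_1\delta_2
  \le\frac{11}{240}\,\theta^2(1+v)^2(1-v).
\]

For the second, use $p_2\le1-p_1$ and $\delta_2\le p_1$. The four numbers
$p_1$, $\frac{17}{10}(1-p_1)$, $\frac1{20}(8+7p_1)$, $\frac1{20}(8+7p_1)$ have
sum $\frac52$. Hence
\[
  p_1p_2\Bigl(\frac47+\frac{\delta_2}2\Bigr)^2
  \le\frac{p_1(1-p_1)(8+7p_1)^2}{196}
  \le\frac{4000}{17\cdot196}\Bigl(\frac58\Bigr)^4<\frac{11}{60},
\]
and so
\[
  \frac{p_1}{p_2}U_2^2\le\frac{11}{60}\,\delta_2^2
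  =\frac{11}{240}\,\theta^2(1+v)^2 .
\]

For the third, $R_3\le p_3\delta_3^2\bigl(\frac1{1-p_3}+\frac12\bigr)$. Since
$p_1\le1-2p_3\le(1-p_3)^2$, we have
$p_1\bigl(\frac1{1-p_3}+\frac12\bigr)^2\le\frac94$. Also
$p_3\theta^2=p_3(1-3p_3)^2\le\frac4{81}$. Therefore
\[
  \frac{5p_1}{3p_3}R_3^2\le\frac{15}4\,p_3\theta^4v^4
  \le\frac5{27}\,\theta^2v^4\le\frac{11}{240}\,\theta^2\cdot5v^4 .
\]

Adding the three bounds, we obtain
$\cE\le\frac{11}{240}\theta^2(2+3v-v^3+5v^4)$. It now suffices to show that
\[
  P(v):=\tfrac73(1+3v^2)-(2+3v-v^3+5v^4)\ge0\qquad(0\le v\le1),
\]
because $\frac{11}{240}\cdot\frac73\cdot6=\frac{77}{120}$. We have
\[
  P(v)=\tfrac13\bigl(1-\tfrac92v\bigr)^2+v^2\bigl(\tfrac14+v-5v^2\bigr)
  =\tfrac13+v(1-v)(5v^2+4v-3).
\]
The first expression is nonnegative for $v\le1/3$. For $v\ge1/3$, the second
is at least $\frac13-\frac14\cdot\frac{10}9>0$.
\end{proof}

\section{Proof of the full inequality}\label{sec:proof}

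\begin{proof}[Proof of Theorem~\ref{thm:main}]
Normalize $g$ as in Section~\ref{sec:geometry}. Choose $B$ by
Lemma~\ref{lem:center}, and let $V$ be the space \eqref{eq:V}. Write
\[
  \sum_kR_kZ_k=\Bigl(R_1-\frac{R_3}8\Bigr)Z_1+\Bigl(R_2-\frac{R_3}8\Bigr)Z_2
  +\frac{R_3}8\,(Z_1+Z_2+8Z_3).
\]
Apply Proposition~\ref{prop:anisotropy} and complete the square in each of
$Z_1$, $Z_2$ and $Z_1+Z_2+8Z_3$. With Lemma~\ref{lem:closure}, this yields
\[
  \sum_kR_kZ_k-\frac{25}{68}\int|c|^2\dd\tau
  \le\frac{68}{1225}\,\cE\le\frac{187}{5250}N .
\]
Proposition~\ref{prop:mass} then gives
\[
  \frac8{15}-\int a\dd\tau+\frac{25}{68}\int|c|^2\dd\tau
  \ge\Bigl(\frac1{28}-\frac{187}{5250}\Bigr)N=\frac N{10500}.
\]
By Lemma~\ref{lem:trace} and Proposition~\ref{prop:one-pencil},
\begin{equation}\label{eq:final}
  \sum_{j=1}^5\frac1{\lambda_j}\ge\tr_V\cG\ge\frac56+\frac N{6720}.
\end{equation}
Since $\Area(g)=2\pi$, this proves \eqref{eq:main}.

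Assume now that \eqref{eq:main} is an equality. Then \eqref{eq:final} forces
$N=0$, and $B$ is a multiple of the identity by Lemma~\ref{lem:moments}(i).
Hence $\Phi_B$ is the identity, $Q=1$, and $V$ is the first eigenspace of
$g_0$. Equality also holds in Lemma~\ref{lem:trace}, so some nonzero $u\in V$
is an eigenfunction of $g$. If $\lambda$ is its eigenvalue, then
$6u=-\Delta_0u=\lambda\rho u$. The zero set of $u$ is nowhere dense, and
therefore $\rho$ is constant. In the other direction, a metric of constant
curvature has $\bl_1=\dots=\bl_5=12\pi$.
\end{proof}

\section{The second-order obstruction}\label{sec:obstruction}

\begin{proof}[Proof of Proposition~\ref{prop:obstruction}]
Let $f=(3x_3^2-1)/2$ and $g_t=(1+tf)g_0$, so that $\Area(g_t)=2\pi$. In this
proof all inner products are those of $L^2(\sigma)$. Let $Y_m$, $|m|\le2$, be
the normalized spherical harmonics of degree two and angular frequency $m$
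about the third axis. The eigenvalue problem for $g_t$ splits according to the
frequency, and in each of these five sectors the eigenvalue $6$ of $g_0$ is
simple. For small $t$, the first five nonzero eigenvalues of $g_t$ are thus
analytic branches $\lambda^{(m)}(t)$, with eigenfunctions
$u_m(t)=Y_m+tv_m+O(t^2)$ normalized by $\ip{u_m(t)}{Y_m}=1$.

At first order the equation reads $(-\Delta_0-6)v_m=6(fY_m-A_mY_m)$, where
$A_m=\ip{fY_m}{Y_m}=(2-m^2)/7$. The product $fY_m$ has components $(fY_m)_l$
only in the degrees $l=0,2,4$. Pairing the eigenvalue equation with $Y_m$
gives
\[
  \frac6{\lambda^{(m)}(t)}=1+A_mt+B_mt^2+O(t^3),\qquad
  B_m=\frac37\norm{(fY_m)_4}^2-\norm{(fY_m)_0}^2 .
\]
We have $\sum_mA_m=0$ and $\sum_m\norm{(fY_m)_2}^2=\sum_mA_m^2=\frac27$. Also
$\sum_m\norm{(fY_m)_0}^2=\norm f^2=\frac15$, while $\sum_m|Y_m|^2=5$ gives
$\sum_m\norm{fY_m}^2=1$. Hence
\[
  \sum_m\norm{(fY_m)_4}^2=\frac{18}{35},\qquad \sum_mB_m=\frac1{49}.
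\]
It follows that
\[
  \sum_m\Bigl(\frac6{\lambda^{(m)}}\Bigr)^\alpha
  =5+\frac{\alpha(7\alpha-6)}{49}\,t^2+O(t^3),\qquad
  \sum_m\log\frac6{\lambda^{(m)}}=-\frac6{49}\,t^2+O(t^3).
\]
Both assertions hold for small $t\ne0$.
\end{proof}

\section{Consequences and remaining question}\label{sec:consequences}

On each closed surface of nonnegative Euler characteristic there is a
distinguished metric induced by a minimal immersion by first eigenfunctions.
With Theorem~\ref{thm:main}, it is now known in all four cases whether this
metric minimizes the reciprocal sum over its full first cluster among all
metrics of the same area. Table~\ref{tab:summary} collects the answers. For
the torus, the sum $\sum_{j\le6}1/\bl_j$ equals $3\sqrt3/(4\pi^2)$ for the
equilateral flat metric and takes the smaller value $5/(4\pi^2)$ for the
square one; compare \cite{Berger1973}.

\begin{table}[ht]
\centering
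\caption{The full-cluster inequality among all metrics of given area.}
\label{tab:summary}
\small
\begin{tabular}{@{}llcl@{}}
\toprule
Surface & Reference metric & Terms & Status\\
\midrule
Sphere & round & $3$ & true \cite{Hersch1970}\\
Projective plane & round & $5$ & true (Theorem~\ref{thm:main})\\
Torus & flat equilateral & $6$ & false\\
Klein bottle & Jakobson--Nadirashvili--Polterovich & $5$
  & false \cite{WangZengII}\\
\bottomrule
\end{tabular}
\end{table}

By Corollary~\ref{cor:main} and Proposition~\ref{prop:obstruction}, the least
exponent $\alpha>0$ for which the round projective plane minimizes
$\sum_{j\le5}\bl_j^{-\alpha}$ lies in $[6/7,1]$. We do not know its exact
value.

\end{document}
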